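\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{A short proof of global decay for 1D cubic dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ifrim and Tataru used wave packet testing to obtain global solutions with $t^{-1/2}$ decay for one dimensional cubic flows with a general dispersion relation and small localized data. We give a short proof in Fourier space, which also allows for rougher data. A single division lemma covers all frequency interactions and all dispersion relations. We also show that their statement needs a correction when the order of the dispersion lies strictly between $2$ and $7/2$. There it holds for data prescribed at time one, but fails for data prescribed at time zero.
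\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Localized dispersive waves in one space dimension decay like $t^{-1/2}$. A cubic nonlinearity therefore acts on them like a potential of size $t^{-1}$, which is not quite integrable. If the nonlinearity is conservative, one expects small solutions to keep the linear decay rate and to acquire a logarithmic phase. Proofs of this usually have two parts:
\begin{itemize}
\item a weighted energy estimate, in which slow growth is tolerated;
\item an asymptotic equation, which restores the sharp decay.
\end{itemize}

Ifrim and Tataru \cite{IT} carried out this program for general dispersion relations, at low regularity, and without using a scaling symmetry or a conserved energy. Our aim is to give a simpler proof of their main theorem. The argument is self-contained apart from textbook Fourier analysis.

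\subsection{The model problem}
We study the equation
\begin{equation}\label{main}
Pu=Q(u,u,u),\qquad P=i\partial_t-a(D),\qquad u:\R\times\R\to\mathbb C .
\end{equation}
The form $Q$ is antilinear in its second argument. With the unitary Fourier transform and $v=(v_1,v_2,v_3)$, it is given by
\begin{equation}\label{Q}
\widehat{Q(v)}(\xi_4)=\frac1{2\pi}\iint q(\xi_1,\xi_2,\xi_3,\xi_4)\,
\hat v_1(\xi_1)\overline{\hat v_2(\xi_2)}\hat v_3(\xi_3)\,d\xi_1d\xi_3,
\end{equation}
where the frequencies lie on $\Gamma=\{\xi_1-\xi_2+\xi_3=\xi_4\}$. The hypotheses are those of \cite[Section 5]{IT}:
\begin{enumerate}[label=(H\arabic*)]
\item \emph{Dispersion.} The symbol $a$ is real and smooth, and for some $\sigma\in\R$ we have\footnote{In \cite{IT} the derivative bounds are listed for $n\ge2$. The case $n=1$ follows by interpolation.}
\[
a''(\xi)\approx\la\xi\ra^\sigma,\qquad |\partial^n a''(\xi)|\lesssim_n\la\xi\ra^{\sigma-n}.
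\]
\item \emph{Bounded nonlinearity.} We have $|\partial^\alpha q|\lesssim_\alpha\prod_{j=1}^4\la\xi_j\ra^{-\alpha_j}$.
\item \emph{Conservative nonlinearity.} The diagonal values $q(\xi,\xi,\xi,\xi)$ are real.
\end{enumerate}
Solutions are measured in the time dependent norm
\[
\|u\|_X=\|u\|_{H^{s_0}}+\|Lu\|_{H^{s_1}},\qquad L=x-ta'(D).
\]

\begin{question}
For which $s_0,s_1$ does smallness in $X$ lead to a global solution with the linear decay rate?
\end{question}

The main result of \cite{IT}, Theorem 5 there, asserts that this is so for data at time zero and for the following exponents, where $\delta>0$ is small.
\[
\begin{array}{c|ccccc}
&\text{(I)}&\text{(II)}&\text{(III)}&\text{(IV)}&\text{(V)}\\
&\sigma<-3&-3\le\sigma<-2&-2\le\sigma<-1&-1\le\sigma\le1&\sigma>1\\ \hline
s_0&-\sigma-2&1+\delta&-\sigma-1+\delta&-\frac{\sigma+1}2+\delta&-1\\
s_1&-\sigma-1&-\sigma-1&1&\frac{1-\sigma}2&0
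\end{array}
\]

\subsection{The main results}
All five choices satisfy
\begin{equation}\label{exp}
0\le s_1\le s_0+1,\qquad \delta:=s_0+s_1+\sigma>0,
\end{equation}
and this is all that we need for large times.

\begin{theorem}\label{t:main}
Assume (H1)--(H3) and \eqref{exp}. Let either $t_0=1$, or $t_0=0$ and
\begin{equation}\label{extra}
s_0+\delta\ge-\tfrac12 .
\end{equation}
If $\|u(t_0)\|_X\le\epsilon\ll1$, then \eqref{main} has a solution on $[t_0,\infty)$ which satisfies
\begin{equation}\label{bounds}
\|u(t)\|_X\lesssim\epsilon\la t\ra^{C\epsilon^2},\qquad
\|\la D\ra^{\delta/4}u(t)\|_{L^\infty}\lesssim\epsilon t^{-1/2}.
\end{equation}
\end{theorem}

The solution is unique among those which are locally bounded in $X$ on $[1,\infty)$ and, if $t_0=0$, are small in the space $Y$ of Section~\ref{s:short}. Negative times follow by considering $\bar u(-t,-x)$. Modified scattering is a by-product of the proof, see Remark~\ref{r:scat}.

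Condition \eqref{extra} is automatic when $\sigma\le0$. When $s_1=s_0+1$ it reads $s_0\ge-\frac12-\frac\sigma3$, and this cannot be improved.

\begin{theorem}\label{t:false}
Let $0<\sigma<\frac32$, $q=1$, $s_0<-\frac12-\frac\sigma3$ and $s_1\le s_0+1$. Then there are Schwartz data with $\|u^n(0)\|_X\to0$ whose solutions satisfy $\|u^n(1)\|_{H^{s_0}}\gtrsim1$.
\end{theorem}

These results compare with \cite{IT} as follows.
\begin{enumerate}[label=(\roman*)]
\item For $\sigma\le0$ and for $\sigma\ge\frac32$, Theorem~\ref{t:main} contains \cite[Theorem 5]{IT} in full. For $\sigma<-1$ it also comes arbitrarily close to the scaling exponents $(-\frac{\sigma+1}2,\frac{1-\sigma}2)$, which \cite{IT} approaches only when $\sigma=-3$.

\item For $0<\sigma<\frac32$, \cite[Theorem 5]{IT} is false as stated. Indeed, Theorem~\ref{t:false} applies in case (V), and in case (IV) as soon as $\delta<\sigma/6$. Theorem~\ref{t:main} offers two repairs: keep the exponents and start at $t_0=1$, or start at $t_0=0$ and impose \eqref{extra}. In case (IV) the latter means $\delta\ge\sigma/4$. We do not decide the values $\sigma/6\le\delta<\sigma/4$.

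\item The model result \cite[Theorem 3]{IT}, for compactly supported $q$ and frequency localized data, is a special case. There the solution has spectrum in a fixed interval, so all the $X$ norms are equivalent. We may modify $a$ outside this interval so that $\sigma=0$, passing to $\bar u(t,-x)$ if $a''<0$, and take $s_0=s_1=\frac12$.
\end{enumerate}

\subsection{An overview of the paper}
Section~\ref{s:linear} contains the linear decay bounds. In Section~\ref{s:profile} we write the equation in Fourier space and relate our argument to earlier work. Theorem~\ref{t:main} is proved for $t_0=1$ in Section~\ref{s:global}. Section~\ref{s:short} treats the interval $[0,1]$ and gives the counterexample.

Throughout, $M$ is a large constant and $\theta$ a small positive one. They depend only on $\sigma,s_0,s_1$ and may change from line to line. We often use the fact that, for fixed $p,p'>0$,
\begin{equation}\label{interp}
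\min\{\lambda^M\tau^{-p},\lambda^{-p'}\}\le(\lambda\tau)^{-\theta},\qquad \lambda,\tau\ge1 .
\end{equation}

\section{Dispersive decay for the linear equation}\label{s:linear}

The \emph{profile} of $u$ is $f=e^{ita(\xi)}\hat u$. The profiles of $Lu$ and $Pu$ are $i\partial_\xi f$ and $i\partial_tf$.

\subsection{The dyadic decomposition}
Take a smooth $\chi\ge0$, supported in $[-1,1]$, whose integer translates sum to one. The functions $\chi(100\arsinh\xi-k)$, $k\in\mathbb Z$, form a partition of unity $\{\chi_I\}$, which we index by the intervals $I=\{|100\arsinh\xi-k|\le1\}$. Set $\lambda_I=\cosh(k/100)$, so that $|I|\approx\lambda_I\approx\la\xi\ra$ on $I$. For $\xi\in I$ and $\xi'\in I'$ we have
\begin{equation}\label{sep}
|\xi-\xi'|\le\tfrac1{20}\la\xi\ra\quad\text{if }I\cap I'\ne\emptyset,\qquad
|\xi-\xi'|\approx\lambda_I+\lambda_{I'}\quad\text{otherwise}.
\end{equation}
Let $u_I$ be the function with profile $f_I=f\sum_{I'\cap I\neq\emptyset}\chi_{I'}$, which agrees with $f$ near $I$. Since $s_1\le s_0+1$, we have $\sum_I\|u_I\|_X^2\lesssim\|u\|_X^2$.

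\subsection{The pointwise bounds}
We fix $\kappa=\delta/3$ and define
\[
\|u\|_Z=\sup_I\lambda_I^\kappa\|u_I\|_{L^\infty},\qquad
\|f\|_W=\|\la\xi\ra^{\kappa-\sigma/2}f\|_{L^\infty}.
\]
The $Z$ norm controls $\|\la D\ra^{\delta/4}u\|_{L^\infty}$. The inequality $\|g\|_{L^\infty}^2\le\|g\|_{L^2}\|g'\|_{L^2}$, applied to $f_I$, gives $\|f\|_W\lesssim\|u\|_X$.

\begin{proposition}\label{p:lin}
We have
\begin{align}
\|u_I\|_{L^\infty}&\lesssim t^{-1/2}\lambda_I^{-\delta/2}\|u_I\|_{H^{s_0}}^{1/2}\|u\|_X^{1/2},&&t>0,\label{lin1}\\
\|u\|_Z&\lesssim t^{-1/2}\big(\|f\|_W+t^{-\theta}\|u\|_X\big),&&t\ge1,\label{lin2}\\
\|u\|_Z&\lesssim t^{-1/2+\theta}\|u\|_X,&&0<t\le1.\label{lin3}
\end{align}
\end{proposition}

\begin{proof}
Let $J$ be the smallest interval containing the cutoff in $f_I$, and let $r=(t\lambda_I^\sigma)^{-1/2}$. Van der Corput's lemma \cite[Chapter VIII]{Stein} states that $|\int_Je^{i\phi}|\lesssim(\inf_J|\phi''|)^{-1/2}$ for real $\phi$. Hence the kernel $\int_Je^{i(x\xi-ta(\xi))}d\xi$ is $O(r)$, and
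\[
\|u_I\|_{L^\infty}\lesssim r\|\check f_I\|_{L^1}\lesssim r\|f_I\|_{L^2}^{1/2}\|\partial_\xi f_I\|_{L^2}^{1/2}.
\]
This is \eqref{lin1}.

Next let $\xi_*$ minimize $|x-ta'|$ over $J$. In the Fourier integral for $u_I(x)$, the region $|\xi-\xi_*|\le r$ contributes $O(r\|f_I\|_{L^\infty})$. On each side of this region $(x-ta')^{-1}$ is monotone and of size $O(r^2|\xi-\xi_*|^{-1})$. Integrating by parts there, we get
\[
\|u_I\|_{L^\infty}\lesssim r\|f_I\|_{L^\infty}+r^{3/2}\|\partial_\xi f_I\|_{L^2}.
\]
Together with \eqref{lin1} this gives
\[
t^{1/2}\lambda_I^\kappa\|u_I\|_{L^\infty}\lesssim\|f\|_W+\min\{\lambda_I^Mt^{-1/4},\lambda_I^{-\delta/6}\}\|u\|_X,
\]
and \eqref{lin2} follows from \eqref{interp}. Similarly, \eqref{lin3} follows from \eqref{lin1} and Bernstein's inequality $\|u_I\|_{L^\infty}\lesssim\lambda_I^M\|u\|_X$.
\end{proof}

\section{The equation for the profile}\label{s:profile}

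Let $Q_m$ be the form \eqref{Q} with symbol $m$. If $f_j$ is the profile of $v_j$, then the profile of $Q_m(v)$ is
\[
N[m](\xi_4)=\frac1{2\pi}\iint e^{it\Phi}\,m\,f_1(\xi_1)\overline{f_2(\xi_2)}f_3(\xi_3)\,d\xi_1d\xi_3,
\qquad \Phi=a(\xi_4)-a(\xi_1)+a(\xi_2)-a(\xi_3).
\]
Thus \eqref{main} becomes $i\partial_tf=N[q]$, with all $f_j=f$. Set $\eta=\xi_4-\xi_3$ and $\zeta=\xi_4-\xi_1$. On $\Gamma$ the phase factors as
\begin{equation}\label{factor}
\Phi=\eta\zeta\int_0^1\!\!\int_0^1a''(\xi_2+\tau\eta+\tau'\zeta)\,d\tau d\tau'=\eta\zeta b,
\qquad b:=a[\xi_1,\xi_2,\xi_3]+a[\xi_1,\xi_3,\xi_4].
\end{equation}
Here $a[x,y,z]$ is the second divided difference of $a$. It is symmetric in $x,y,z$, and is given by the Hermite--Genocchi formula \cite{dB} as an integral of $a''$ over a triangle,
\begin{equation}\label{HG}
a[x,y,z]=\int_0^1\!\!\int_0^1\tau\,a''\big(y+\tau(z+\tau'(x-z)-y)\big)\,d\tau d\tau'>0.
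\end{equation}
The two terms in $b$ come from cutting the square in \eqref{factor} along a diagonal.

\subsection{Earlier approaches}
\begin{itemize}
\item[A.] \emph{Fourier space.} For the cubic NLS, the asymptotic equation for the profile is due to Hayashi--Naumkin \cite{HN} and Kato--Pusateri \cite{KP}. Fractional dispersion, with smoother data, is treated in \cite{IP,SW}. We follow this route. Our integrations by parts in time and in frequency are those of normal forms \cite{Shatah} and space-time resonances \cite{GMS}.

\item[B.] \emph{Physical space.} Lindblad--Soffer \cite{LS} derive the asymptotic equation along rays.

\item[C.] \emph{Wave packets.} This method was introduced in \cite{IT-NLS}, and \cite{IT} contains the only earlier treatment of the present problem that we know of. From \cite{IT} we take the space $X$, the bootstrap scheme, the fine dyadic partition, the factorization $\Phi=\eta\zeta b$, and the idea of a cubic correction to $Lu$. There the correction comes from dividing $(\partial_1+\partial_2+\partial_3+\partial_4)\Phi$ by $\Phi$, and is used for balanced interactions only. The other interactions are estimated in physical space, using a G\aa rding inequality, a decomposition in velocity, and a case analysis depending on $\sigma$.
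\end{itemize}

Two observations make those tools unnecessary. First, $b$ is an elliptic symbol in each of its four variables, whatever their relative sizes. One can therefore adapt the vector field to the interaction, so that $L$ never falls on an input of much lower frequency than the output. Second, the asymptotic equation is needed only in $L^2$, and with arbitrary polynomial losses in the frequency. Interpolation with the energy bound removes the losses.

\section{Global solutions for small localized data}\label{s:global}

\subsection{Overview of the proof}
Let $t_0=1$. We make the bootstrap assumption
\begin{equation}\label{boot}
\|u(t)\|_Z\le C_0\epsilon t^{-1/2},\qquad 1\ll C_0\ll\epsilon^{-1}.
\end{equation}
The energy estimates of Sections~\ref{s:Q} and \ref{s:L} then show that $\|u\|_X$ grows slowly. The asymptotic equation of Section~\ref{s:asym} shows that $\|f\|_W\lesssim\epsilon$, and \eqref{lin2} improves \eqref{boot}. We state the energy estimates for three different inputs, so that they also yield uniqueness and the local theory.

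\subsection{Bounds for $Q$}\label{s:Q}
A \emph{box} is a product $B=I_1\times I_2\times I_3\times I_4$ which meets $\Gamma$. We write $\lambda_j=\lambda_{I_j}$, and let $\lambda$ and $\mu$ be the largest and the smallest of the input frequencies $\lambda_1,\lambda_2,\lambda_3$. The two largest of $\lambda_1,\dots,\lambda_4$ are comparable, and there are $O(\log^4\Lambda)$ boxes with $\lambda\le\Lambda$, for $\Lambda\ge2$.

We call $m$ a \emph{bounded symbol} on $B$ if $|\partial^\alpha m|\lesssim_\alpha\prod\lambda_j^{-\alpha_j}$ there, uniformly in $B$. An \emph{admissible form} is a sum $T=\sum_BQ_{m_B}$, where each $m_B$ is a bounded symbol supported in $B$. In particular $Q$ is admissible, with symbols $q_B=q\prod\chi_{I_j}(\xi_j)$.

A box is \emph{exceptional} if $s_0<0$ and $\mu>10\lambda_4$, and \emph{regular} otherwise. We split $T=T^{reg}+T^{exc}$ accordingly. Exceptional boxes occur only if $\sigma+1>0$, since $\sigma+1\ge\delta-2s_0$. For $E=H^{s_0}$ or $E=X$ we set
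\[
[v]_E=\sum_{j=1}^3\|v_j\|_E\prod_{l\ne j}\|v_l\|_Z,\qquad
[v]_{E,B}=\sum_{j=1}^3\|v_{j,I_j}\|_E\prod_{l\ne j}\|v_{l,I_l}\|_{L^\infty}.
\]

\begin{proposition}\label{p:Q}
For an admissible form $T$ and $t>0$ we have
\[
\|T(v)\|_Z\lesssim\prod_j\|v_j\|_Z,\qquad
\|T^{reg}(v)\|_{H^{s_0}}\lesssim[v]_{H^{s_0}},\qquad
\|T^{exc}(v)\|_{H^{s_0}}\lesssim t^{-1}[v]_X .
\]
\end{proposition}

\begin{proof}
Let $m$ be a bounded symbol supported in $B$. Its Fourier transform is $O(1)$ in $L^1(\R^4)$. Thus $Q_m(v)$ is an integrable superposition of products of translates of $v_{1,I_1},\bar v_{2,I_2},v_{3,I_3}$, and it obeys H\"older's inequality. Placing all three factors in $L^\infty$ and using $\lambda\gtrsim\lambda_4$ gives the first bound.

For the other two we use a summation principle. If $T_B$ has spectrum in $I_4$, then
\begin{equation}\label{sum}
\|T_B\|_{H^s}\lesssim[v]_{E,B}\ \text{ for all }B\quad\Longrightarrow\quad\Big\|\sum_BT_B\Big\|_{H^s}\lesssim[v]_E .
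\end{equation}
To see this, consider the $j$-th term of $[v]_{E,B}$. Fix the other two input intervals, and let $\nu$ be the larger of their frequencies. Since $||\xi_j|-|\xi_4||\lesssim\nu$ on $B\cap\Gamma$, each $I_j$ is paired with $O(1+\log\nu)$ intervals $I_4$, and conversely. By orthogonality and Schur's test, summing in $I_j,I_4$ costs a factor $1+\log\nu$. The $L^\infty$ norms supply a factor $\nu^{-\kappa}$, which makes the remaining sum converge.

In a regular box some input has $\lambda_4^{s_0}\lesssim\lambda_j^{s_0}$: the largest if $s_0\ge0$, the smallest if $s_0<0$. Placing it in $L^2$ gives
\begin{equation}\label{reg}
\|Q_m(v)\|_{H^{s_0}}\lesssim[v]_{H^{s_0},B}.
\end{equation}

In an exceptional box, assume by symmetry that $\lambda_3\ge\lambda_1$. On $B\cap\Gamma$ we have $|\xi_1-\xi_2|=|\xi_3-\xi_4|\ge\lambda_3/2$. By \eqref{sep}, $|\xi_1-\xi_2|\approx\lambda$ on all of $B$. Therefore $(\partial_1+\partial_2)\Phi=a'(\xi_2)-a'(\xi_1)$ has size $\lambda^{\sigma+1}$, and $\lambda^{\sigma+1}/(\partial_1+\partial_2)\Phi$ is a bounded symbol. We integrate by parts in $N[m]$ along $\partial_1+\partial_2$, and find:
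\begin{equation}\label{ibp}
\parbox{0.8\textwidth}{$t\lambda^{\sigma+1}Q_m(v)$ is a sum of four forms with bounded symbols supported in $B$, in each of which one input $v_j$ is replaced by $Lv_j$ or by $\lambda_j^{-1}v_j$.}
\end{equation}
The modified input, localized to $I_j$, has $L^2$ norm $O(\lambda_j^{-s_1}\|v_{j,I_j}\|_X)$. Since $\lambda_4\le\lambda_j$ and $s_1\ge0$, we obtain
\begin{equation}\label{exc}
\|Q_m(v)\|_{H^{s_1}}\lesssim t^{-1}\lambda^{-\sigma-1}[v]_{X,B}.
\end{equation}
Here $s_0<s_1$, so \eqref{sum} completes the proof.
\end{proof}

\subsection{The energy estimate for $Lu$}\label{s:L}
Let $v^{(j)}$ denote the triple $v$ with $v_j$ replaced by $Pv_j$.

\begin{proposition}\label{p:L}
There are a trilinear form $C$ and an admissible form $T$ such that
\begin{equation}\label{C}
\|C(v)\|_{H^{s_1}}\lesssim[v]_{H^{s_0}}
\end{equation}
and, whenever $Pw=Q(v)$,
\begin{equation}\label{Lw}
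\|P(Lw-tC(v))\|_{H^{s_1}}\lesssim[v]_X+\|T(v)\|_{H^{s_0}}+t\sum_j[v^{(j)}]_{H^{s_0}}.
\end{equation}
\end{proposition}

The key to this is the following division lemma.

\begin{lemma}\label{l:div}
For each box $B$ there is a constant vector field $V=\omega_1\partial_1+\omega_2\partial_2+\omega_3\partial_3+\partial_4$, tangent to $\Gamma$, such that:
\begin{enumerate}[label=\alph*)]
\item $|\omega_j|\le1$, and $\omega_j=0$ unless $\lambda_j\gtrsim\lambda_4$;
\item $V\Phi=c\,\Phi$ on $B\cap\Gamma$, where $\lambda_4c$ is a bounded symbol on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:L}]
The time derivative of the profile of $Lw$ is $\sum_B\partial_\xi N[q_B]$. Since $V$ is tangent to $\Gamma$, we may compute $\partial_\xi N[q_B]$ by applying $V$ to the integrand:
\begin{equation}\label{dxi}
\partial_\xi N[q_B]=N[Vq_B]+\sum_{j=1}^3\omega_jN_j[q_B]+itN[q_BV\Phi].
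\end{equation}
Here $N_j$ means that $f_j$ is replaced by $\partial_\xi f_j$. In a regular box we write the last term as
\begin{equation}\label{dt}
itN[cq_B\Phi]=\partial_t\big(tN[cq_B]\big)-N[cq_B]-t\sum_{j=1}^3\dot N_j[cq_B],
\end{equation}
where $\dot N_j$ means that $f_j$ is replaced by $\partial_tf_j$. In an exceptional box we leave this term unchanged and reset $c=0$. Now define
\[
C=\sum_BQ_{cq_B},\qquad T=\la D\ra\sum_BQ_{Vq_B-cq_B}.
\]
By Lemma~\ref{l:div}, both $\la D\ra C$ and $T$ are admissible, and $C$ involves only regular boxes. Since $s_1-1\le s_0$, Proposition~\ref{p:Q} gives \eqref{C}.

Moving the total derivative in \eqref{dt} to the left, we are left with four kinds of terms.
\begin{itemize}
\item The terms $N[Vq_B-cq_B]$ contribute $\|T(v)\|_{H^{s_1-1}}\le\|T(v)\|_{H^{s_0}}$.
\item The terms $t\dot N_j$ are bounded by \eqref{C}, applied to $v^{(j)}$.
\item In $\omega_jN_j[q_B]$ we place $Lv_j$ in $L^2$. As $\lambda_4^{s_1}\lesssim\lambda_j^{s_1}$ whenever $\omega_j\ne0$, this contributes $O([v]_{X,B})$.
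\item In an exceptional box $\lambda^{-\sigma-1}V\Phi$ is a bounded symbol. So $tN[q_BV\Phi]$ contributes $O([v]_{X,B})$, by \eqref{exc}.
\end{itemize}
We sum the last two kinds using \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:div}]
\emph{1. The choice of $V$.} Tangency means $\omega_1-\omega_2+\omega_3=1$. We choose $(\omega_1,\omega_2,\omega_3)$ as follows:
\begin{itemize}
\item $(1,1,1)$ if both $I_1$ and $I_3$ meet $I_4$, in which case $\lambda_2\approx\lambda_4$ by \eqref{sep};
\item $(1,0,0)$ if only $I_1$ meets $I_4$, and $(0,0,1)$ if only $I_3$ does;
\item if neither does, whichever of $(1,0,0)$, $(0,-1,0)$, $(0,0,1)$ corresponds to a largest input.
\end{itemize}
Then a) holds. By \eqref{factor} we may take
\[
c=\frac{V\eta}{\eta}+\frac{V\zeta}{\zeta}+\frac{Vb}{b},
\]
omitting any fraction whose numerator is zero. If $I_3$ meets $I_4$ then $V\eta=0$. If it does not, then $\lambda_4/\eta$ is a bounded symbol by \eqref{sep}. The same applies to $\zeta$. In view of a), it remains to show that $\lambda_j\partial_jb/b$ is a bounded symbol for each $j$.

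\smallskip
\emph{2. The ellipticity of $b$.} Call a positive function $g$ on $\R$ \emph{elliptic} if $|g^{(n)}(x)|\lesssim_n\la x\ra^{-n}g(x)$ for all $n$. Then $g(x')\approx g(x)$ whenever $|x'-x|\le\la x\ra/2$. We claim that for $p\in\{0,1\}$ the average
\[
h(x)=\int_0^1\tau^pg(y+\tau(x-y))\,d\tau
\]
is elliptic as well, uniformly in $y\in\R$.

If $|x-y|\le\la x\ra/2$, we differentiate under the integral sign. Otherwise, keeping only the range $1-\tau\le\la x\ra/(4|x-y|)$ shows that
\[
\frac{g(x)}{|x-y|}\lesssim\frac{h(x)}{\la x\ra}.
\]
An integration by parts gives $(x-y)h'=g-(p+1)h$, and hence
\[
(x-y)h^{(n+1)}=g^{(n)}-(p+1+n)h^{(n)}.
\]
The claim follows by induction on $n$.

By (H1), $a''$ is elliptic, and \eqref{HG} obtains $a[\,\cdot\,,y,z]$ from $a''$ by two such averages. By symmetry and positivity of the divided differences, it follows that
\[
|\partial_j^nb|\lesssim_n\la\xi_j\ra^{-n}b\qquad\text{on }\R^4,\quad j=1,\dots,4.
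\]
In particular $b$ is comparable to a constant $b_B$ on a slight enlargement of $B$. Rescale $B$ to a unit cube and multiply $b/b_B$ by a cutoff. All pure derivatives of the result are bounded, so its Fourier transform decays rapidly, and the mixed derivatives are bounded too. Thus $b/b_B$ is a bounded symbol which is bounded from below, and $\lambda_j\partial_jb/b$ is a bounded symbol.
\end{proof}

\subsection{The asymptotic equation}\label{s:asym}
Set $\gamma(\xi)=q(\xi,\xi,\xi,\xi)/a''(\xi)$, which is real by (H3).

\begin{proposition}\label{p:asym}
Let $t\ge1$ and $u\in X$. Then, with all $f_j=f$,
\[
N[q]=t^{-1}\gamma|f|^2f+R,\qquad \|\la\xi\ra^{-M}R\|_{L^2}\lesssim t^{-1-\theta}\|u\|_X^3 .
\]
\end{proposition}

\begin{proof}
Normalize $\|u\|_X=1$, and write $R=\sum R_B$, where $R_B$ is the remainder for the symbol $q_B$. We first prove the crude bound
\begin{equation}\label{crude}
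\|R_B\|_{L^2}\lesssim\lambda^Mt^{-6/5}.
\end{equation}
Let $f^h$ be a mollification of $f$ at scale $h\le1$, with a compactly supported kernel. This operation is bounded on $X$. For $|\xi|\lesssim\lambda$, the difference $f-f^h$ is $O(h)$ in $L^2$, and $|\partial^nf^h|\lesssim\lambda^Mh^{-n}$. By H\"older's inequality and \eqref{lin1}, replacing $f$ with $f^h$ changes $R_B$ by $O(\lambda^Mht^{-1})$ in $L^2$.

Now fix $\xi_4$ and change variables from $(\eta,\zeta)$ to $(\eta,z)$, where
\[
z=\zeta b=\int_0^1\big(a'(\xi_4-\tau\eta)-a'(\xi_4-\tau\eta-\zeta)\big)\,d\tau .
\]
For $|\eta|,|\zeta|\lesssim\lambda$ we have $\partial_\zeta z\gtrsim\lambda^{-|\sigma|}$, and $\partial_\zeta z=a''(\xi_4)$ at the origin. The integral $N[q_B]$ for $f^h$ becomes
\[
\frac1{2\pi}\iint e^{it\eta z}G(\eta,z)\,d\eta dz,\qquad
\|G\|_{H^4}\lesssim\lambda^Mh^{-4},\qquad
G(0)=\frac{q_B(\xi_4,\xi_4,\xi_4,\xi_4)}{a''(\xi_4)}\,(|f^h|^2f^h)(\xi_4).
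\]
By Plancherel's theorem it equals
\[
\frac1{2\pi t}\iint e^{-iy_1y_2/t}\hat G(y)\,dy=t^{-1}G(0)+O(t^{-2}\|G\|_{H^4}).
\]
Choosing $h=t^{-1/5}$ gives \eqref{crude}.

For the boxes with $\lambda_4\gtrsim\lambda$, the weight $\la\xi\ra^{-M}$ absorbs the loss in \eqref{crude}, and we can sum. If $\lambda_4\ll\lambda$, then $R_B=N[q_B]$, and two of the inputs have frequency comparable to $\lambda$. So each term of $[v]_{X,B}$ has one of these in $L^\infty$, and \eqref{reg}, \eqref{exc} and \eqref{lin1} give
\begin{equation}\label{tail}
\|\la\xi\ra^{s_0}N[q_B]\|_{L^2}\lesssim\lambda^{-\kappa}t^{-1}.
\end{equation}
Combining \eqref{crude} and \eqref{tail} by \eqref{interp}, we obtain the summable bound $\lambda^{-\theta}t^{-1-\theta}$.
\end{proof}

\subsection{Conclusion}
We can now prove Theorem~\ref{t:main} for $t_0=1$. First replace $q$ by $q\prod_j\psi_n(\xi_j)$, where $\psi_n=\sum_{\lambda_I\le n}\chi_I$. This preserves (H2) and (H3), uniformly in $n$. The profile equation is then an ODE in the Hilbert space $X$, whose solution continues as long as it stays bounded. By \eqref{lin1}, $\|u(t)\|_Z$ is continuous in $t$, and \eqref{boot} holds at $t=1$. Suppose that \eqref{boot} holds on an interval $[1,t_1]$.

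\medskip
\textbf{1. Energy bounds.} Let $\mathcal E=\|u\|_{H^{s_0}}+\|Lu-tC(u,u,u)\|_{H^{s_1}}$. By \eqref{C} and \eqref{boot}, $\mathcal E\approx\|u\|_X$. Propositions~\ref{p:Q} and \ref{p:L}, with $Pu=Q(u,u,u)$, give
\[
\frac{d\mathcal E}{dt}\lesssim\big(\|u\|_Z^2+t\|u\|_Z^4\big)\|u\|_X\lesssim C_0^2\epsilon^2t^{-1}\mathcal E .
\]
Hence $\|u(t)\|_X\lesssim\epsilon t^\nu$ with $\nu=O(C_0^2\epsilon^2)$.

\medskip
\textbf{2. Pointwise bounds.} Since $\gamma$ is real, Proposition~\ref{p:asym} shows that $|\partial_t|f||\le|R|$. For $t\le t'\le2t$ let $g=|f(t')|-|f(t)|$. Then
\[
\|\chi_Ig\|_{L^2}\lesssim\epsilon t^{3\nu}\min\{\lambda_I^Mt^{-\theta},\lambda_I^{-s_0}\},\qquad
\|\partial_\xi(\chi_Ig)\|_{L^2}\lesssim\epsilon t^\nu\lambda_I^{-s_1}.
\]
The product of these norms bounds $\|\chi_Ig\|_{L^\infty}^2$. So by \eqref{interp}, for small enough $\epsilon$,
\begin{equation}\label{cauchy}
\|g\|_W^2\lesssim\epsilon^2t^{4\nu}\sup_I\min\{\lambda_I^Mt^{-\theta},\lambda_I^{-\delta/3}\}\lesssim\epsilon^2t^{-\theta}.
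\end{equation}
Summing over dyadic times gives $\|f(t)\|_W\lesssim\epsilon$. Then \eqref{lin2} yields $\|u(t)\|_Z\lesssim\epsilon t^{-1/2}$, with a constant independent of $C_0$. This closes the bootstrap.

\medskip
\textbf{3. Existence.} The truncated solutions are therefore global, with uniform bounds. Their profiles are locally bounded in $L^\infty_tH^1_\xi$ and their time derivatives in $L^\infty_tL^2_\xi$, so a subsequence converges locally uniformly. Each $N[q_B]$ passes to the limit. For fixed $I_4$, the sum over the boxes with large $\lambda$ is uniformly small by \eqref{tail}. Thus the limit solves \eqref{main}, and it inherits \eqref{bounds}.

\medskip
\textbf{4. Uniqueness.} Let $w$ be the difference of two solutions which are bounded in $X$ on $[1,t_1]$, with $w(1)=0$. Then $Pw$ is a sum of three terms $Q(v)$, each having one entry equal to $w$. Propositions~\ref{p:Q} and \ref{p:L} give, with constants depending on the solutions and on $t_1$,
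\[
\|w(t)\|_{H^{s_0}}\lesssim\int_1^t\|w\|_X,\qquad
\|w(t)\|_X\lesssim\|w(t)\|_Z+\int_1^t\|w\|_X .
\]
By \eqref{lin1}, $\|w\|_Z\lesssim\|w\|_{H^{s_0}}^{1/2}\|w\|_X^{1/2}$. Hence $\|w(t)\|_X\lesssim\int_1^t\|w\|_X$, and $w=0$. \qed

\begin{remark}[Modified scattering]\label{r:scat}
By \eqref{cauchy}, $|f(t)|$ converges in $W$ to a limit $p$, at the rate $\epsilon t^{-\theta}$. Proposition~\ref{p:asym} then gives $\|\la\xi\ra^{-M}\partial_t(e^{i\gamma p^2\log t}f)\|_{L^2}\lesssim\epsilon^3t^{-1-\theta}$. So there is a function $f_\infty$, with $|f_\infty|=p$, such that
\[
\big\|\la\xi\ra^{-M}\big(f(t)-e^{-i\gamma|f_\infty|^2\log t}f_\infty\big)\big\|_{L^2}\lesssim\epsilon^3t^{-\theta}.
\]
We do not address asymptotic completeness, which is stated in \cite{IT} without proof.
\end{remark}

\section{Short times}\label{s:short}

\subsection{The local solution}
Let $Y$ be the space of functions $u\in C([0,1];H^{s_0})$ with finite norm
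\[
\|u\|_Y=\|u\|_{L^\infty X}+\|Pu\|_{L^1H^{s_0}}+\|t^{3/2}Pu\|_{L^\infty Z}.
\]

\begin{proposition}\label{p:local}
Assume \eqref{exp} and \eqref{extra}. If $Pw=Q(v)$ and $w(0)=0$, then $\|w\|_Y\lesssim\prod_j\|v_j\|_Y$.
\end{proposition}

The contraction principle then gives a solution on $[0,1]$ with $\|u\|_Y\lesssim\epsilon$, unique among small elements of $Y$. It satisfies \eqref{bounds} by \eqref{lin1}. Continuing from $t=1$ completes the proof of Theorem~\ref{t:main}.

\begin{proof}
Normalize $\|v_j\|_Y=1$. By \eqref{lin3} we have $\|v_j\|_Z\lesssim t^{-1/2+\theta}$, and therefore
\[
\|Pw\|_Z\lesssim t^{-3/2},\qquad [v]_X\lesssim t^{-1+\theta},\qquad
t[v^{(j)}]_{H^{s_0}}\lesssim\|Pv_j\|_{H^{s_0}}+t^{-1+\theta}.
\]
The last two quantities are integrable, and $\|tC(v)\|_{H^{s_1}}\lesssim t^\theta$. By Propositions~\ref{p:Q} and \ref{p:L}, it remains to show that $\|T^{exc}(v)\|_{L^1H^{s_0}}\lesssim1$ for every admissible $T$.

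Let $d_I=\sum_j\|v_{j,I}\|_{L^\infty H^{s_0}}$. Duhamel's formula and Minkowski's inequality give $\sum_Id_I^2\lesssim1$. Fix an exceptional box and put $d=d_{I_1}+d_{I_2}+d_{I_3}$. Two of its inputs have frequency comparable to $\lambda$. We estimate $Q_m(v)$ in $L^1_x$, both directly and after applying \eqref{ibp}. Each time we place an unmodified input of frequency $\approx\lambda$ in $L^\infty$, using \eqref{lin1}, and the other two in $L^2$. Since $\lambda^{-s_1}\mu^{-s_0}\le\mu^{-s_1}\lambda^{-s_0}$, this gives
\[
\|Q_m(v)\|_{L^1_x}\lesssim t^{-1/2}\lambda^{-s_0-\delta/2}
\min\Big\{d^{5/2}\mu^{-s_0},\ \frac{d^{3/2}\mu^{-s_1}}{t\lambda^{\sigma+1}}\Big\}.
\]
Now use $\int_0^\infty t^{-1/2}\min\{A,A'/t\}\,dt=4\sqrt{AA'}$ and Bernstein's inequality. With $p=s_0+\frac12(\delta+\sigma+1)\ge\delta$, we get
\[
\|Q_m(v)\|_{L^1H^{s_0}}\lesssim d^2\,\lambda_4^{s_0+\frac12}\,\mu^{-(s_0+\delta+\frac12)}\Big(\frac\mu\lambda\Big)^{p}
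\lesssim d^2\,\lambda_4^{-\delta}\Big(\frac\mu\lambda\Big)^{\delta}.
\]
The last step is the only use of \eqref{extra}. The sum over all exceptional boxes is $O(\sum_Id_I^2)$, as needed.
\end{proof}

\subsection{The counterexample}
The mechanism is a transfer from high to low frequencies. Choffrut and Pocovnicu \cite{CP} used it, with the same threshold, to prove norm inflation for the fractional NLS in unweighted spaces.

\begin{proof}[Proof of Theorem~\ref{t:false}]
Let $s_*=-\frac12-\frac\sigma3$. The pair $(s_*,s_*+1)$ satisfies \eqref{exp} and \eqref{extra}; denote its spaces by $X_*$ and $Y_*$. Take $0\le\varphi\in C_0^\infty(\frac12,5)$, equal to one on $[1,4]$. For a small fixed $\rho>0$ and large $n$, set
\[
\hat u_0(\xi)=\rho\,n^{\sigma/3}\varphi(\xi/n).
\]
Then $\|u_0\|_{X_*}\approx\rho$, while $\|u_0\|_X\lesssim\rho\,n^{s_0-s_*}\to0$.

By Proposition~\ref{p:local}, the solution on $[0,1]$ is $u=u^{(1)}+u^{(3)}+O_{Y_*}(\rho^5)$, where $u^{(1)}$ is the linear solution and $u^{(3)}$ is the cubic Picard term. This is the usual $H^1$ solution. Indeed, $Y_*\subset L^2_tL^\infty_x$, so the Picard iterates stay bounded in $L^\infty_tH^1_x$.

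For $|\xi_4|\le1$ the profile of $u^{(1)}$ vanishes, and that of $u^{(3)}(1)$ is
\[
\frac1{2\pi}\iint\frac{1-e^{i\Phi}}{\Phi}\,\hat u_0(\xi_1)\hat u_0(\xi_2)\hat u_0(\xi_3)\,d\xi_1d\xi_3 .
\]
On the support of the integrand, $-\eta\approx-\zeta\approx n$. Hence $\Phi\approx n^{\sigma+2}$ is positive, and $(\partial_1+\partial_2)\Phi\approx n^{\sigma+1}$. The term without $e^{i\Phi}$ is comparable to $\rho^3n^{\sigma}\cdot n^2\cdot n^{-\sigma-2}=\rho^3$. The term with $e^{i\Phi}$ is $O(\rho^3n^{-\sigma-2})$, after one integration by parts along $\partial_1+\partial_2$. So for small $\rho$ and all large $n$,
\[
\|u(1)\|_{H^{s_0}}\gtrsim\|\hat u(1)\|_{L^2(-1,1)}\gtrsim\rho^3 .\qedhere
\]
\end{proof}

\end{document}
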